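\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{itemsep=0pt,parsep=0pt}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Generic Rank of Matrix Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a $g$-tuple $\mathbf{A}$ of $n\times n$ matrices, consider the space
$$
W_d(\mathbf{A})=\Span\{A_{i_1}A_{i_2}\cdots A_{i_d}\}
$$
spanned by its words of length $d$. P\'erez-Garc\'ia, Verstraete, Wolf and Cirac predicted that this space has dimension $\min\{g^d,n^2\}$ for a generic tuple, and a theorem of Klep and \v{S}penko confirms this for even $d$. We prove the prediction for every $d$ and over every infinite field. The proof uses a family of tuples, modelled on long division by $n$, on which the words fall into $n$ triangular blocks of almost equal size. Each block is then shown to have maximal rank by adding one column at a time. It follows that the injectivity length of a generic translation-invariant matrix product state is exactly $\lceil 2\log_g n\rceil$, which is the sharp form of the generic quantum Wielandt inequality.
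\end{abstract}

\quad\noindent 2020 {\it Mathematics Subject Classification:} 15A30, 15A03, 05C20, 81P47

\tableofcontents

\section{Introduction}

Let $K$ be an infinite field, and let $\Mat_n(K)$ be the algebra of $n\times n$ matrices over $K$, with identity $I_n$. Fix an integer $g\ge2$. For a tuple $\mathbf{A}=(A_0,\dots,A_{g-1})\in\Mat_n(K)^g$ and an integer $d\ge0$, put
\[
W_d(\mathbf{A})=\Span\{A_{i_1}A_{i_2}\cdots A_{i_d}\mid 0\le i_1,\dots,i_d\le g-1\}\subseteq\Mat_n(K).
\]
There are $g^d$ words of length $d$, so
\begin{equation}\label{eq:upper}
\dim W_d(\mathbf{A})\le\min\{g^d,n^2\}.
\end{equation}
For $d\le1$, equality clearly holds for a generic tuple. For larger $d$ this is far from evident, because the $g^dn^2$ entries of the words depend on only $gn^2$ parameters.

When $K=\mathbb{C}$, the least $d$ with $W_d(\mathbf{A})=\Mat_n(\mathbb{C})$ is called the \emph{injectivity length} of the translation-invariant matrix product state defined by $\mathbf{A}$. Quantum Wielandt inequalities bound this number in the worst case; see \cite{SPWC,MS}. The following description of the generic case was put forward in 2007.

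\begin{conjecture}[P\'erez-Garc\'ia, Verstraete, Wolf, Cirac \cite{PVWC}]\label{conj}
Let $g\ge2$, $n\ge1$ and $d\ge0$. A generic tuple $\mathbf{A}\in\Mat_n(\mathbb{C})^g$ satisfies
\[
\dim W_d(\mathbf{A})=\min\{g^d,n^2\}.
\]
\end{conjecture}

Klep and \v{S}penko \cite{KS} proved, by counting walks in directed multigraphs, that the words of length $2k$ in a generic tuple span $\Mat_n(K)$ whenever $g^{2k}\ge n^2$. After padding the case $n=g^k$ with zeros, this gives Conjecture \ref{conj} for all even $d$. Jia and Capel \cite{JC} deduced that the generic injectivity length lies between $2\log_g n$ and $2\lceil\log_g n\rceil$. For $d=2k+1$, these results leave the whole range $g^k<n<g^{k+1}$ undecided, and it is inside this range that $n^2$ crosses $g^d$. To our knowledge the odd case has remained open. We prove the conjecture by an argument that does not depend on the parity of $d$.

\begin{theorem}\label{thm:main}
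Let $K$ be an infinite field, $g\ge2$ and $n\ge1$. All tuples $\mathbf{A}$ in some nonempty Zariski-open subset of $\Mat_n(K)^g$ satisfy
\[
\dim W_d(\mathbf{A})=\min\{g^d,n^2\}\qquad\text{for every }d\ge0.
\]
In particular, for such a tuple the least $d$ with $W_d(\mathbf{A})=\Mat_n(K)$ is $\lceil2\log_g n\rceil$.
\end{theorem}

The same proof allows boundary spaces of arbitrary dimensions at the two ends of a word.

\begin{theorem}\label{thm:rect}
Let $K$ be an infinite field, $g\ge2$, $d\ge0$ and $1\le p,q\le n$. All triples $(P,\math{A},Q)$ in some nonempty Zariski-open subset of $\Mat_{p\times n}(K)\times\Mat_n(K)^g\times\Mat_{n\times q}(K)$ satisfy
\[
\dim\bigl(P\,W_d(\mathbf{A})\,Q\bigr)=\min\{g^d,pq\}.
\]
\end{theorem}

Since maximal rank is an open condition, one tuple attaining the bound \eqref{eq:upper} is enough. We find it in three steps.
\begin{enumerate}[label=\textup{(\roman*)}]
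\item We introduce a linear space of \emph{staircase tuples}. On this space the words of length $d$ form $n$ blocks, one for each row index, and their independence can be checked block by block.
\item For a fixed row, we settle the boundary case in which only the first column is used.
\item We show that maximal rank on the first $c$ columns implies maximal rank on the first $c+1$ columns.
\end{enumerate}

This plan is borrowed from the proof of the Dixon--Pressman conjecture by Lin, Tang and Zhao \cite{LTZ}. They restrict to an irreducible family on which their operator splits into blocks, verify each block at its own specialization, and intersect the resulting open sets. They then raise the dimension by a perturbation, reading off the lowest-order coefficient of a determinant. We use both devices. The interpretation of entries of words as sums over walks is common to \cite{KS} and \cite{LTZ}.

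The new ingredient is the choice of the family. We identify a word with an integer written in base $g$, and we arrange that row $x$ vanishes on all words smaller than $\lfloor g^dx/n\rfloor$. The $n$ blocks then have sizes differing by at most one, so nothing is lost to rounding, however close $g^d$ is to $n^2$. The underlying graph contains the generalized de Bruijn digraph of Imase and Itoh \cite{II}. In step (iii), the entries of the new column act as independent variables. They turn a linear relation among words of length $s$ into relations among their prefixes, and these are excluded by induction.

\section{Algebraic and graph-theoretic preliminaries}

\subsection{Words and good tuples}

Rows and columns of $n\times n$ matrices are numbered $0,1,\dots,n-1$, and $e_0,\dots,e_{n-1}$ are the standard row vectors. For integers $s\ge0$ and $0\le w<g^s$, let $i_1\cdots i_s$ be the base-$g$ expansion of $w$, with the most significant digit first and leading zeros kept. We write
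\[
\mathbf{A}[s,w]=A_{i_1}\cdots A_{i_s}.
\]
Thus $\mathbf{A}[0,0]=I_n$, and
\begin{equation}\label{eq:word}
\mathbf{A}[s,gw+i]=\mathbf{A}[s-1,w]\,A_i\qquad(s\ge1,\ 0\le i\le g-1).
\end{equation}

\begin{definition}
A tuple $\mathbf{A}\in\Mat_n(K)^g$ is \emph{$d$-good} if $\dim W_d(\mathbf{A})=\min\{g^d,n^2\}$.
\end{definition}

\begin{lemma}\label{lem:open}
The $d$-good tuples form a Zariski-open subset of $\Mat_n(K)^g$. If $d\ge1$ and $W_d(\mathbf{A})=\Mat_n(K)$, then $W_{d+1}(\mathbf{A})=\Mat_n(K)$.
\end{lemma}

\begin{proof}
A tuple is $d$-good exactly when the $g^d\times n^2$ matrix of entries of its words has a nonzero maximal minor. This proves the first claim. For the second,
\[
\Mat_n(K)=W_d(\mathbf{A})=\sum_iA_iW_{d-1}(\mathbf{A})\subseteq\sum_iA_i\Mat_n(K)=W_{d+1}(\mathbf{A}).\qedhere
\]
\end{proof}

We shall use repeatedly that, since $K$ is infinite, finitely many nonempty Zariski-open subsets of an affine space over $K$ have a common point.

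\subsection{Walks and staircase tuples}

Let $\Gamma$ be the directed graph on $\{0,1,\dots,n-1\}$ that has an edge $y\to z$ with label $i\in\{0,\dots,g-1\}$ if and only if
\begin{equation}\label{eq:edge}
z+in\ge gy.
\end{equation}
The edge is \emph{tight} if equality holds. Each vertex $y$ is the source of exactly one tight edge, whose label and target are the quotient and remainder of $gy$ on division by $n$.

\begin{definition}
A tuple $\mathbf{A}\in\Mat_n(K)^g$ is a \emph{staircase tuple} if $(A_i)_{y,z}=0$ whenever \eqref{eq:edge} fails. The linear space of staircase tuples is denoted by $\mathcal{H}$.
\end{definition}

For $\mathbf{A}\in\mathcal{H}$, the entry $\mathbf{A}[s,w]_{x,z}$ is a sum over the walks in $\Gamma$ from $x$ to $z$ whose labels spell $w$. The inequality \eqref{eq:edge} propagates along such walks.

\begin{lemma}\label{lem:support}
Let $\mathbf{A}\in\mathcal{H}$. If $\mathbf{A}[s,w]_{x,z}\ne0$, then $z+nw\ge g^sx$.
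\end{lemma}

\begin{proof}
For $s=0$ we have $w=0$ and $z=x$. Let $s\ge1$ and write $w=gw'+i$ with $0\le i\le g-1$. By \eqref{eq:word}, there is a vertex $y$ with $\mathbf{A}[s-1,w']_{x,y}\ne0$ and $(A_i)_{y,z}\ne0$. By \eqref{eq:edge} and induction,
\[
z+nw=(z+in)+gnw'\ge g(y+nw')\ge g^sx.\qedhere
\]
\end{proof}

\section{The row blocks}\label{sec:rows}

We fix $d\ge0$ from now until the end of Section \ref{sec:extension}. The heart of the paper is the following statement about a single row. Its proof is completed in Subsection \ref{subsec:row-proof}.

\begin{theorem}\label{thm:row}
Let $0\le x\le n-1$. For all $\mathbf{A}$ in some nonempty Zariski-open subset of $\mathcal{H}$, the row vectors
\[
e_x\mathbf{A}[d,w],\qquad \lfloor g^dx/n\rfloor\le w<\min\bigl\{\lfloor g^dx/n\rfloor+n,\ g^d\bigr\},
\]
are linearly independent.
\end{theorem}

\subsection{The triangular decomposition}

For $0\le x\le n-1$, define the block
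\[
\mathcal{I}_x=\bigl\{w\in\mathbb{Z}\ \big|\ \lfloor g^dx/n\rfloor\le w<\lfloor g^d(x+1)/n\rfloor\bigr\}.
\]
These blocks partition $\{0,\dots,g^d-1\}$, and each has $\lfloor g^d/n\rfloor$ or $\lceil g^d/n\rceil$ elements. Let $q$ be a positive integer. If $g^d\ge nq$, every block has at least $q$ elements, and if $g^d\le nq$, every block has at most $q$. Therefore
\begin{equation}\label{eq:count}
\sum_{x=0}^{n-1}\min\{|\mathcal{I}_x|,q\}=\min\{g^d,nq\}.
\end{equation}

\begin{lemma}\label{lem:triangular}
Let $\mathbf{A}\in\mathcal{H}$ and $Q\in\Mat_{n\times q}(K)$, and choose subsets $\mathcal{I}_x'\subseteq\mathcal{I}_x$. Suppose that, for each $x$, the vectors $e_x\mathbf{A}[d,w]Q$ with $w\in\mathcal{I}_x'$ are linearly independent. Then the matrices $\mathbf{A}[d,w]Q$ with $w\in\bigcup_x\mathcal{I}_x'$ are linearly independent.
\end{lemma}

\begin{proof}
If $w<\lfloor g^dx/n\rfloor$, then $z+nw<n(w+1)\le g^dx$ for every column $z$. So $e_x\mathbf{A}[d,w]=0$ by Lemma \ref{lem:support}. Suppose that there is a nontrivial linear relation among the given matrices, and let $x$ be the largest index such that a word of $\mathcal{I}_x'$ occurs in it. Multiplication by $e_x$ on the left removes all words of the earlier blocks. What remains contradicts the hypothesis for $x$.
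\end{proof}

\begin{example}
For $g=2$ and $n=3$, the staircase tuples have the form
\[
A_0=\begin{pmatrix}*&*&*\\0&0&*\\0&0&0\end{pmatrix},\qquad
A_1=\begin{pmatrix}*&*&*\\ *&*&*\\0&*&*\end{pmatrix}.
\]
For $d=3$, the blocks in binary notation are
\[
\mathcal{I}_0=\{000,001\},\qquad\mathcal{I}_1=\{010,011,100\},\qquad\mathcal{I}_2=\{101,110,111\}.
\]
The words in $\mathcal{I}_0$ vanish in rows $1$ and $2$, and those in $\mathcal{I}_1$ vanish in row $2$.
\end{example}

\subsection{Normalized row vectors}\label{subsec:normalized}

We now also fix the row $x$. For $0\le s\le d$, write
\[
g^sx=n\ell_s+r_s,\qquad 0\le r_s\le n-1,
\]
and put $\delta_s=\ell_s-g\ell_{s-1}$ for $s\ge1$. Then
\begin{equation}\label{eq:division}
gr_{s-1}=n\delta_s+r_s,\qquad 0\le\delta_s\le g-1.
\end{equation}
So $x=r_0\to r_1\to\cdots\to r_d$ is the walk along tight edges, and its labels $\delta_1,\dots,\delta_d$ are the first $d$ digits of $x/n$.

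Call an integer $j\ge0$ \emph{valid at level $s$} if $\ell_s+j<g^s$. The index $0$ is always valid, and it is the only valid index at level $0$. If $s\ge1$ and $j$ is valid at level $s$, we define its \emph{prefix} $j'$ and its \emph{last letter} $i$ by
\begin{equation}\label{eq:prefix}
j+\delta_s=gj'+i,\qquad 0\le i\le g-1.
\end{equation}
Then $\ell_s+j=g(\ell_{s-1}+j')+i$, so $j'$ is valid at level $s-1$. The index $j=0$ has prefix $0$ and last letter $\delta_s$.

Let $\mathbf{B}=(B_0,\dots,B_{g-1})$ be the staircase tuple whose entries on the edges of $\Gamma$ are independent indeterminates. Let $t_1,\dots,t_{n-1}$ be further indeterminates, and set
\[
\tau_z=t_1t_2\cdots t_z,\qquad T=\diag(\tau_0,\dots,\tau_{n-1}),\qquad b_s=(B_{\delta_s})_{r_{s-1},r_s},
\]
where $\tau_0=1$. The tuple $\mathbf{B}T=(B_0T,\dots,B_{g-1}T)$ is again a staircase tuple. We work in the integral domain
\[
R=K[\mathbf{B},t_1,\dots,t_{n-1}][b_1^{-1},\dots,b_d^{-1}].
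\]

For $j$ valid at level $s$, define a row vector $v_{s,j}$ over the fraction field of $R$ by $v_{0,0}=e_x$ and, for $s\ge1$,
\begin{equation}\label{eq:v}
v_{s,j}=
\begin{cases}
v_{s-1,j'}B_iT,&j\ge1,\\
(b_s\tau_{r_s})^{-1}\,v_{s-1,0}B_{\delta_s}T,&j=0.
\end{cases}
\end{equation}
Here $j'$ and $i$ are as in \eqref{eq:prefix}. By \eqref{eq:word},
\begin{equation}\label{eq:multiple}
v_{s,j}\ \text{ is a nonzero scalar multiple of }\ e_x(\mathbf{B}T)[s,\ell_s+j].
\end{equation}
Because of the normalization in \eqref{eq:v}, we will be able to set the variables $t_z$ equal to zero even when the tight walk passes through the corresponding columns.

\begin{lemma}\label{lem:tight}
All vectors $v_{s,j}$ have entries in $R$. The entry of $v_{s,0}$ in column $z$ is $0$ for $z<r_s$ and $1$ for $z=r_s$. If $s\ge1$ and $z>r_s$, then
\begin{equation}\label{eq:tight-entry}
(v_{s,0})_z=b_s^{-1}\,t_{r_s+1}\cdots t_z\,(v_{s-1,0}B_{\delta_s})_z.
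\end{equation}
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being clear. A nonzero term of
\[
(v_{s-1,0}B_{\delta_s})_z=\sum_y(v_{s-1,0})_y\,(B_{\delta_s})_{y,z}
\]
has $y\ge r_{s-1}$ and $z+n\delta_s\ge gy$. By \eqref{eq:division}, this forces $z\ge r_s$, and $z=r_s$ is possible only for $y=r_{s-1}$. Hence the sum is $0$ for $z<r_s$ and $b_s$ for $z=r_s$. Multiplying by $\tau_z/(b_s\tau_{r_s})$ gives the stated entries of $v_{s,0}$, and they lie in $R$. For $j\ge1$, the entries of $v_{s,j}$ lie in $R$ by \eqref{eq:v}.
\end{proof}

\subsection{Truncation to the first \texorpdfstring{$c$}{c} columns}

For $1\le c\le n$, let
\[
R_c=R/(t_c,t_{c+1},\dots,t_{n-1}).
\]
Each $R_c$ is an integral domain, and $R_n=R$. Let $F_c$ be the subfield of the fraction field of $R_c$ generated over $K$ by $t_1,\dots,t_{c-1}$ and by the entries of $B_0,\dots,B_{g-1}$ in the columns $0,\dots,c-1$. The indeterminates in column $c$ of $\mathbf{B}$ are algebraically independent over $F_c$.

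\begin{lemma}\label{lem:truncation}
Over $R_c$, the following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $r_s\ge c$, then $v_{s,0}=e_{r_s}$.
\item If $j\ge1$ or $r_s<c$, then $v_{s,j}$ vanishes in all columns $z\ge c$.
\item All entries of all the vectors $v_{s,j}$ belong to $F_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The claims are clear for $s=0$, so let $s\ge1$. If $z>r_s$ and $z\ge c$, the right side of \eqref{eq:tight-entry} is divisible by $t_z$ and so vanishes in $R_c$. Together with Lemma \ref{lem:tight}, this gives (a) and the case $j=0$ of (b). For $j\ge1$, part (b) holds because $\tau_z=0$ in $R_c$ for $z\ge c$.

We prove (c) by induction on $s$. In the situation of (a) there is nothing to show. Otherwise, only the columns $z<c$ of $v_{s,j}$ can be nonzero. By \eqref{eq:v}, these are formed from $v_{s-1,j'}$, from the columns $z<c$ of $B_i$, from $t_1,\dots,t_{c-1}$ and, when $j=0$, from $b_s$. In the last case $b_s$ lies in column $r_s<c$.
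\end{proof}

Let $J_{s,c}$ be the set of indices that are valid at level $s$ and belong to
\[
\{0,1,\dots,c-1\}\quad\text{if }r_s<c,\qquad\qquad\{1,2,\dots,c\}\quad\text{if }r_s\ge c.
\]
For $c<n$, the set $J_{s,c+1}$ contains $J_{s,c}$ and has at most one further element. Rows over an integral domain are called independent if they are linearly independent over its fraction field. We shall prove the following statement by induction on $c$.

\medskip
\noindent$\mathrm{P}(c)$: \emph{for every $0\le s\le d$, the vectors $v_{s,j}$ with $j\in J_{s,c}$, restricted to the columns $0,\dots,c-1$, are independent over $R_c$.}
\medskip

\begin{remark}\label{rem:lift}
If $\mathrm{P}(m)$ holds and $m\le c\le n$, then the restricted vectors in $\mathrm{P}(m)$ are also independent over $R_c$. Indeed, $R_m$ is a quotient of $R_c$, so a minor that is nonzero in $R_m$ is nonzero in $R_c$.
\end{remark}

\section{The boundary case \texorpdfstring{$c=1$}{c=1}}\label{sec:boundary}

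We keep the notation of Section \ref{sec:rows}.

\begin{proposition}\label{prop:boundary}
The statement $\mathrm{P}(1)$ holds.
\end{proposition}

\begin{proof}
Over $R_1$ we have $T=\diag(1,0,\dots,0)$. By Lemmas \ref{lem:tight} and \ref{lem:truncation}, $v_{s,0}=e_{r_s}$ for every $s$. This settles the levels with $r_s=0$, for which $J_{s,1}=\{0\}$.

It remains to show that $(v_{s,1})_0\ne0$ in $R_1$ whenever the index $1$ is valid at level $s$. Such a level has $s\ge1$, and we use induction on $s$.

Suppose first that $\delta_s\le g-2$. Then the index $1$ has prefix $0$ and last letter $\delta_s+1$, so
\[
(v_{s,1})_0=(B_{\delta_s+1})_{r_{s-1},0}.
\]
This entry is an indeterminate, since $(\delta_s+1)n>gr_{s-1}$ by \eqref{eq:division}.

Suppose now that $\delta_s=g-1$. Then the index $1$ has prefix $1$ and last letter $0$. By Lemma \ref{lem:truncation}(b), the vector $v_{s-1,1}$ is supported in column $0$. Hence
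\[
(v_{s,1})_0=(v_{s-1,1})_0\,(B_0)_{0,0}.
\]
The first factor is nonzero by induction, and the second is an indeterminate.
\end{proof}

\section{Dimension extensions}\label{sec:extension}

In this section $1\le c\le n-1$, and we pass from $c$ columns to $c+1$. The edges of $\Gamma$ with label $i$ and target $c$ are those whose source lies in
\[
Y_i=\{\,0\le y\le n-1\mid gy\le c+in\,\}.
\]

\subsection{Independence of the prefixes}

The first lemma says that these sources are enough to separate all the prefixes we shall meet.

\begin{lemma}\label{lem:prefix}
Assume $\mathrm{P}(m)$ for all $1\le m\le c$. Let $1\le s\le d$ and $0\le i\le g-1$, and let $J^{(i)}$ be the set of indices in $J_{s,c+1}$ with last letter $i$. Then the vectors $v_{s-1,j'}$ with $j\in J^{(i)}$, restricted to the columns in $Y_i$, are independent over $R_c$.
\end{lemma}

\begin{proof}
By \eqref{eq:prefix}, distinct elements of $J^{(i)}$ have distinct prefixes. Put
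\[
m=\lfloor c/g\rfloor+1.
\]
Since $g\ge2$ and $c\ge1$, we have $1\le m\le c$. Also $\{0,\dots,m-1\}\subseteq Y_i$. By $\mathrm{P}(m)$ and Remark \ref{rem:lift},
\begin{equation}\label{eq:hyp}
\text{the vectors $v_{s-1,k}$, $k\in J_{s-1,m}$, are independent over $R_c$ on the columns $0,\dots,m-1$.}
\end{equation}

\emph{Case 1: $r_{s-1}<m$.} Then $gr_{s-1}\le c<n$, so \eqref{eq:division} gives $\delta_s=0$ and $r_s\le c$. Every $j\in J_{s,c+1}$ therefore satisfies $j\le c$, and its prefix satisfies $j'\le\lfloor c/g\rfloor=m-1$. Thus $j'\in J_{s-1,m}$, and the lemma follows from \eqref{eq:hyp}.

\emph{Case 2: $r_{s-1}\ge m$.} Every $j\in J_{s,c+1}$ satisfies $j\le c+1\le gm$. As $\delta_s\le g-1$, it follows that $j'\le m$. So each prefix is either $0$ or an element of $J_{s-1,m}$. Suppose that
\[
\sum_{j\in J^{(i)}}\mu_j\,v_{s-1,j'}
\]
vanishes on the columns in $Y_i$. By Lemma \ref{lem:tight}, $v_{s-1,0}$ vanishes on the columns $0,\dots,m-1$. Hence \eqref{eq:hyp} gives $\mu_j=0$ whenever $j'\ge1$.

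At most one index remains, namely $j=i-\delta_s$ with prefix $0$. Assume that it belongs to $J^{(i)}$. We claim that
\[
r_s\le c+jn.
\]
If $j\ge1$, this holds because $r_s<n$. If $j=0$, it holds because $0\in J_{s,c+1}$ forces $r_s\le c$. Adding $n\delta_s$ to both sides and using \eqref{eq:division}, we obtain $gr_{s-1}\le c+in$, that is, $r_{s-1}\in Y_i$. The entry of $v_{s-1,0}$ in column $r_{s-1}$ is $1$, so $\mu_j=0$ as well.
\end{proof}

\subsection{Adding a column}

\begin{proposition}\label{prop:extension}
If $\mathrm{P}(m)$ holds for all $1\le m\le c$, then $\mathrm{P}(c+1)$ holds.
\end{proposition}

\begin{proof}
For $s=0$, the set $J_{0,c+1}$ is empty if $x>c$. Otherwise it gives the single vector $e_x$, which is nonzero on the columns $0,\dots,c$. So let $1\le s\le d$. Write $M$ for the matrix over $R_{c+1}$ whose rows are the vectors $v_{s,j}$, $j\in J_{s,c+1}$, restricted to the columns $0,\dots,c$.

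Suppose first that $r_s=c$. Then $J_{s,c+1}=J_{s,c}\cup\{0\}$. By Lemma \ref{lem:tight}, the row of $M$ with index $0$ is $(0,\dots,0,1)$. The other rows are independent on the first $c$ columns, by $\mathrm{P}(c)$ and Remark \ref{rem:lift}. Hence the rows of $M$ are independent.

From now on let $r_s\ne c$. In particular, $0\in J_{s,c+1}$ only if $r_s<c$. By \eqref{eq:v} and \eqref{eq:tight-entry}, the last column of $M$ has entries
\[
(v_{s,j})_c=t_c\,\eta_j\,(v_{s-1,j'}B_i)_c,\qquad
\eta_j=
\begin{cases}
t_1\cdots t_{c-1},&j\ge1,\\
b_s^{-1}\,t_{r_s+1}\cdots t_{c-1},&j=0,
\end{cases}
\]
where $j'$ and $i$ are the prefix and the last letter of $j$, and an empty product is $1$. Each $\eta_j$ is a nonzero element of $F_c$. Divide the last column of $M$ by $t_c$ and then set $t_c=0$. This produces a matrix $\overline{M}$ over $R_c$. Every maximal minor of $\overline{M}$ is obtained from the corresponding minor of $M$ by dividing by $t_c$, if the last column is involved, and then setting $t_c=0$. It is therefore enough to show that the rows of $\overline{M}$ are independent.

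Suppose that they are not. By Lemma \ref{lem:truncation}(c), the first $c$ columns of $\overline{M}$ have entries in $F_c$. By $\mathrm{P}(c)$, the rows indexed by $J_{s,c}$ are independent on these columns, and $\overline{M}$ has at most one further row. So the relations among the rows of $\overline{M}$ on the first $c$ columns form a space of dimension at most one, and this space is defined over $F_c$. Consequently there is a nontrivial relation among the full rows of $\overline{M}$ with coefficients $\lambda_j\in F_c$.

For $0\le i\le g-1$, put
\[
f_i=\sum_{j\in J^{(i)}}\lambda_j\,\eta_j\,v_{s-1,j'},
\]
computed over the fraction field of $R_c$. By Lemma \ref{lem:truncation}(c), $f_i$ has entries in $F_c$. On the last column of $\overline{M}$, the relation reads
\[
\sum_{i=0}^{g-1}\ \sum_{y\in Y_i}(f_i)_y\,(B_i)_{y,c}=0.
\]
The entries $(B_i)_{y,c}$ in this sum are distinct indeterminates, algebraically independent over $F_c$. Hence each $f_i$ vanishes on the columns in $Y_i$. By Lemma \ref{lem:prefix}, $\lambda_j\eta_j=0$ for all $j$. Thus all $\lambda_j$ vanish, which is a contradiction.
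\end{proof}

\subsection{Proof of Theorem \ref{thm:row}}\label{subsec:row-proof}

\begin{proof}[Proof of Theorem \ref{thm:row}]
By Propositions \ref{prop:boundary} and \ref{prop:extension}, $\mathrm{P}(n)$ holds. We have $R_n=R$ and $r_d<n$, so $J_{d,n}$ consists of the integers $0\le j<n$ with $\ell_d+j<g^d$. By \eqref{eq:multiple}, the vectors
\[
e_x(\mathbf{B}T)[d,\ell_d+j],\qquad j\in J_{d,n},
\]
are independent over $R$.

Now consider the matrix with rows $e_x\mathbf{A}[d,\ell_d+j]$, $j\in J_{d,n}$. Its maximal minors are polynomials in the coordinates of $\mathbf{A}\in\mathcal{H}$. We have just seen that one of them is nonzero after the substitution $\mathbf{A}=\mathbf{B}T$, so it is a nonzero polynomial. Since $K$ is infinite, its nonvanishing defines a nonempty open subset of $\mathcal{H}$. As $\ell_d=\lfloor g^dx/n\rfloor$, the theorem follows.
\end{proof}

\section{Proof of the main theorems}

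\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $d\ge0$, and choose $\mathbf{A}\in\mathcal{H}$ in the intersection of the $n$ open sets given by Theorem \ref{thm:row}. Let $\mathcal{I}_x'$ consist of the $\min\{|\mathcal{I}_x|,n\}$ smallest elements of $\mathcal{I}_x$. Lemma \ref{lem:triangular} applies with $Q=I_n$. By \eqref{eq:count}, it yields $\min\{g^d,n^2\}$ linearly independent words of length $d$. So the open set of $d$-good tuples in $\Mat_n(K)^g$ is nonempty.

Choose $d_0\ge1$ with $g^{d_0}\ge n^2$. The tuples that are $d$-good for all $d\le d_0$ form a nonempty open set. By Lemma \ref{lem:open}, they are $d$-good for all $d>d_0$ too. Finally, $g^d\ge n^2$ holds if and only if $d\ge\lceil2\log_g n\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
The dimension is at most $\min\{g^d,pq\}$, and equality is an open condition. So one triple attaining the bound suffices. Transposition reverses the words and interchanges $p$ and $q$, so we may assume that $p\ge q$.

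Suppose that $(I_p,\mathbf{A},Q)$ attains the bound, where the $A_i$ have size $p$. Then so does the triple formed by $(I_p\ \ 0)$, the matrices $\diag(A_i,0)\in\Mat_n(K)$, and $\binom{Q}{0}$. Hence we may also assume that $n=p$ and $P=I_n$.

Choose $\mathbf{A}\in\mathcal{H}$ in the intersection of the open sets of Theorem \ref{thm:row}, and let $\mathcal{I}_x'$ consist of the $\min\{|\mathcal{I}_x|,q\}$ smallest elements of $\mathcal{I}_x$. For each $x$, the vectors $e_x\mathbf{A}[d,w]$ with $w\in\mathcal{I}_x'$ are independent, and there are at most $q$ of them. They stay independent after multiplication by any $Q$ in a nonempty open subset of $\Mat_{n\times q}(K)$. Take $Q$ in all $n$ of these subsets. Lemma \ref{lem:triangular} and \eqref{eq:count} then give $\dim W_d(\mathbf{A})Q\ge\min\{g^d,nq\}$.
\end{proof}

Recall that the Kraus rank of a quantum channel is the dimension of the span of its Kraus operators. If $\Phi(X)=\sum_iA_iXA_i^*$, then the words of length $d$ are Kraus operators for $\Phi^d$, so the Kraus rank of $\Phi^d$ is $\dim W_d(\mathbf{A})$.

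\begin{corollary}
Let $\Phi(X)=\sum_{i=0}^{g-1}A_iXA_i^*$ be a random channel on $\Mat_n(\mathbb{C})$ of one of the following kinds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The $A_i$ are the $n\times n$ blocks of the first $n$ columns of a Haar-distributed element of $U(gn)$.
\item $A_i=g^{-1/2}U_i$, where the $U_i$ are independent Haar-distributed elements of $U(n)$.
\end{enumerate}
Then, with probability one, $\Phi^d$ has Kraus rank $\min\{g^d,n^2\}$ for every $d$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, the exceptional tuples lie in the zero set of a nonzero complex polynomial. The groups $U(gn)$ and $U(n)^g$ are Zariski dense in $\Mat_{gn}(\mathbb{C})$ and $\Mat_n(\mathbb{C})^g$, respectively. In each case the polynomial therefore pulls back to a nonzero real-analytic function on a connected compact Lie group. The zero set of such a function has Haar measure zero.
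\end{proof}

\begin{remark}
The proof gives an explicit basis. If $g^d\ge n^2$, then for a generic tuple the $n^2$ words
\[
\mathbf{A}\bigl[d,\lfloor g^dx/n\rfloor+j\bigr],\qquad 0\le x,j\le n-1,
\]
form a basis of $\Mat_n(K)$.
\end{remark}

\begin{remark}
Our results concern words of one fixed length. For the least $\ell$ such that the words of length \emph{at most} $\ell$ in a generic tuple span $\Mat_n(K)$, a count of words and Theorem \ref{thm:main} give
\[
\bigl\lceil\log_g\bigl((g-1)n^2+1\bigr)\bigr\rceil-1\le\ell\le\lceil2\log_g n\rceil.
\]
This sharpens the bound $\ell\le2\lceil\log_g n\rceil$ of \cite{KS} and leaves at most two possible values. When the two bounds differ, we do not decide between them.
\end{remark}

\end{document}
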